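\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\allowdisplaybreaks

\begin{document}

\title{Core Multiranks for Partitions into $r$ Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2009, Garvan used the $5$-core-crank to explain three congruences mod $5$
for partitions into $2$ colors. He asked for a combinatorial proof and left
open the extension to more colors. We give a bijective proof, and extend the
theorem to every number of colors, both mod $5$ and mod $7$: for $t=5$ and $7$,
an explicit statistic on $t$-cores explains every Ramanujan-type congruence
mod $t$ for partitions into $r$ colors. For $t=5$ the proof is bijective for all
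$r$. We also treat $t-1$ colors for every prime $t>3$. Finally, we show that the
analogous extension fails for Dyson's rank mod $7$ and for the $11$-core-crank.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Garvan \cite{Ga09} found two statistics on pairs of partitions, or
\emph{bipartitions}, which are analogs of the birank of Hammond and Lewis
\cite{HL}. Put $E(q)=\prod_{n\ge1}(1-q^n)$ and
\[
\sum_{n\ge0}p_{-r}(n)q^n=\frac1{E(q)^r},
\]
so that $p_{-r}(n)$ counts the $r$-colored partitions
$\vec\pi=(\pi_1,\dots,\pi_r)$ of $n$. By a \emph{Ramanujan-type congruence}
modulo a prime $t$ we mean a congruence $p_{-r}(tn+a)\equiv0\pmod t$ valid for
all $n\ge0$, where $0\le a<t$. A statistic \emph{explains} the congruence if,
for each $n$, it takes all values mod $t$ equally often on the $r$-colored
partitions of $tn+a$.

Let $c_t$ be the $t$-core-crank of Garvan, Kim and Stanton \cite{GKS}, where
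$t=5$, $7$ or $11$. Garvan proved that
\begin{equation}\label{eq:birank}
\mbox{$5$-core-birank}(\pi_1,\pi_2)=c_5(\pi_1)+2\,c_5(\pi_2)
\end{equation}
explains the congruences
\begin{equation}\label{eq:three}
p_{-2}(5n+a)\equiv0\pmod5,\qquad a=2,3,4.
\end{equation}
With Dyson's rank in place of $c_5$ one gets his Dyson-birank, which explains
the cases $a=2,4$. His proof for \eqref{eq:birank} rests on a computer
verification of identities between modular functions on $\Gamma_1(50)$.
In \cite[\S9]{Ga09} he asked for a proof by the combinatorial methods of
\cite{GKS}, and reported that he could not extend either statistic to more
colors. We have two main results.

\bigskip
\noindent\textbf{First Result - A bijection for the $5$-core-birank}

\noindent
In Section \ref{sec:bij} we construct a permutation of order $5$ of the
bipartitions of $n$, for $n\equiv2,3,4\pmod5$, which raises the $5$-core-birank
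by $1$ mod $5$. It consists of an orthogonal change of variables and two cyclic
shifts. This answers Garvan's question.

\bigskip
\noindent\textbf{Second Result - The $5$-core- and $7$-core-multiranks}

\noindent
For an $r$-colored partition we define
\begin{equation}\label{eq:m5}
\mbox{$5$-core-multirank}(\vec\pi)=\sum_{k\le d}k\,c_5(\pi_k)+\sum_{k>d}k\,\abs{\pi_k},
\end{equation}
where $d$ is the least nonnegative residue of $r$ mod $5$. When $r=2$ this is
\eqref{eq:birank}. We also define
\begin{equation}\label{eq:m7}
\mbox{$7$-core-multirank}(\vec\pi)=\sum_{k\le d}c_7(\pi_k)+\sum_{k>d}k\,\abs{\pi_k},
\end{equation}
where now $d=1$ if $r\equiv1\pmod7$, $d=2$ if $r\equiv4\pmod7$, and $d=0$
otherwise. In Section \ref{sec:all} we show that \emph{for $t=5,7$ and every
$r\ge1$, the $t$-core-multirank explains every Ramanujan-type congruence for
$p_{-r}$ mod $t$}. For $t=5$ the proof is bijective. The hardest case is $t=7$,
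$r=4$, the analog mod $7$ of \eqref{eq:three}. It is proved in Section
\ref{sec:seven} with theta series and a short hand calculation.

\bigskip
For every prime $t>3$ there are classical families of congruences with $r=t-1$
and $r=t-3$; see \cite[\S7]{Ga09}. In Section \ref{sec:all} we explain the first
family for all $t$ by a statistic depending only on $t$-cores. For the second
family our results cover $t=5$ and $7$. In Section \ref{sec:obs} we show that no
combination of $11$-core-cranks and sizes works for $t=11$, and that no
combination of Dyson ranks and sizes works for $t=7$. We also show that the
bijection of Section \ref{sec:bij} has no analog when $t\ge7$ and $2\le r<t$.
Section \ref{sec:end} lists what remains open.

The closest earlier bijections are those of \cite{GKS} for a single partition,
from which we take the idea of changing variables until a cyclic symmetry
appears. Berkovich and Garvan \cite{BG} refined the $5$-cycles of \cite{GKS} so
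that they preserve the BG-rank. Through the $2$-quotient their cycles also give
a combinatorial proof of \eqref{eq:three}, with a statistic different from
\eqref{eq:birank}. Li, Lin and Zang \cite{LLZ} recently used the involution
principle to construct cycles for the rank and crank of ordinary partitions.
Multiranks and multicranks with infinite product generating functions appear in
\cite{Ga09}, \cite{Zh} and \cite{FT}. Rolen, Tripp, Wagner and Wilson
\cite{RTWW} use such products to explain most known Ramanujan-type congruences
for $p_{-r}$. Those statistics generalize the Hammond-Lewis birank and the
Andrews-Garvan crank, and do not involve cores.

\subsection*{Notation}
The \emph{size} $\abs\pi$ of a partition is the sum of its parts, and
$\abs{\vec\pi}=\sum_k\abs{\pi_k}$. We write $e(z)=\exp(2\pi\sqrt{-1}\,z)$ and
$\zeta=e(1/t)$. Since $t$ is prime, a statistic $M$ is equidistributed mod $t$
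on a finite set exactly when $\sum\zeta^{M}=0$ on that set.

\section{The $t$-Core-Crank}\label{sec:cores}

We collect the facts that we need from \cite{GKS}; see also \cite[\S2]{BG}.
Let $t=2h+1\ge5$ be prime. We index the coordinates of $\R^t$ by
$i=-h,\dots,h$, and read indices mod $t$. Put
\[
V=\Bigl\{x\in\R^t:\sum_ix_i=0\Bigr\},\qquad A=V\cap\Z^t,\qquad
\rho=(-h,\dots,h).
\]
The dual lattice $A^*$ consists of the $y\in V$ whose coordinates differ by
integers. For such $y$ the coordinates of $ty$ are integers, all congruent
mod $t$.

Let $r_j$ be the number of cells of $\pi$ for which the column number minus the
row number is congruent to $j$ mod $t$. Define $\vec n=\vec n(\pi)\in A$ by
$n_i=r_{i+h}-r_{i+h+1}$. This vector depends only on the $t$-core of $\pi$, and
it gives a bijection from the $t$-cores onto $A$. The $t$-core with vector
$\vec n$ has size
\begin{equation}\label{eq:size}
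\frac t2\norm{\vec n}^2+\rho\cdot\vec n
=\frac t2\norm{\vec n+\rho/t}^2-\frac{t^2-1}{24}.
\end{equation}
Partitions correspond bijectively to pairs consisting of a $t$-core and a
$t$-quotient, the latter being an arbitrary $t$-tuple of partitions. The size of
$\pi$ is the size of its core plus $t$ times the size of its quotient. Hence
\begin{equation}\label{eq:sizemod}
\abs\pi\equiv\rho\cdot\vec n(\pi)\pmod t.
\end{equation}
Conjugation replaces $n_i$ by $-n_{-i}$.

The $t$-core-cranks, which matter only mod $t$, are
\[
c_5(\pi)=3\sum_ii^2n_i,\qquad c_7(\pi)=\sum_ii^4n_i,\qquad
c_{11}(\pi)=\sum_ii^8n_i.
\]
They change sign under conjugation. In terms of cells,
\begin{align}
c_5&\equiv(r_1-r_4)+2(r_2-r_3)\pmod5,\nonumber\\
c_7&\equiv-2(r_1-r_6)-(r_2-r_5)-(r_3-r_4)\pmod7,\label{eq:c7}\\
2c_{11}&\equiv-(r_1-r_{10})+3(r_2-r_9)-4(r_3-r_8)\label{eq:c11}\\
&\qquad-4(r_4-r_7)-2(r_5-r_6)\pmod{11}.\nonumber
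\end{align}
Thus $c_5$ is normalized as in \cite{Ga09}.

\begin{theorem}[\cite{GKS}]\label{thm:GKS}
Let $(t,a)=(5,4)$, $(7,5)$ or $(11,6)$. There is an explicit permutation of
order $t$ of the partitions of $tn+a$ which raises $c_t$ by $1$ mod $t$.
\end{theorem}

By \eqref{eq:sizemod}, the residues of the multiranks \eqref{eq:m5} and
\eqref{eq:m7} are linear functions of the vectors $\vec n(\pi_k)$. In particular
they depend only on the cores of the components.

\section{A Bijection for the $5$-Core-Birank}\label{sec:bij}

Throughout this section $t=5$.

\begin{theorem}\label{thm:bij}
Let $N\equiv2$, $3$ or $4\pmod5$. The map $\Omega$ defined by \eqref{eq:Omega}
below is a permutation of the bipartitions of $N$. It satisfies $\Omega^5=1$,
preserves the $5$-quotients of both components, and raises the $5$-core-birank
by $1$ mod $5$.
\end{theorem}

The map acts by shifting two vectors $u$ and $v$ attached to the pair of
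$5$-cores. When $N=3$ it moves the entries of $u$ two places to the right and
those of $v$ one place. The two cycles are as follows.
\[
\begin{array}{rccc}
\mbox{Bipartition}&u&v&\mbox{Birank mod $5$}\\[2pt]
(2+1,-)&(2,-3,2,-3,2)&(1,1,-4,1,1)&0\\
(-,3)&(-3,2,2,-3,2)&(1,1,1,-4,1)&1\\
(1,2)&(-3,2,-3,2,2)&(1,1,1,1,-4)&2\\
(1,1+1)&(2,2,-3,2,-3)&(-4,1,1,1,1)&3\\
(-,1+1+1)&(2,-3,2,2,-3)&(1,-4,1,1,1)&4\\[5pt]
(-,2+1)&(-3,2,2,2,-3)&(1,1,-4,1,1)&0\\
(2,1)&(2,-3,-3,2,2)&(1,1,1,-4,1)&1\\
(1+1+1,-)&(2,2,2,-3,-3)&(1,1,1,1,-4)&2\\
(3,-)&(-3,-3,2,2,2)&(-4,1,1,1,1)&3\\
(1+1,1)&(2,2,-3,-3,2)&(1,-4,1,1,1)&4
\end{array}
\]

Let $[j]$ be the representative of $j$ mod $5$ in $\{-2,\dots,2\}$. Define a
linear map $\Psi(X,Y)=(u,v)$ on $V\oplus V$ by
\begin{equation}\label{eq:Psi}
\begin{aligned}
u_k&=\frac15\sum_i\bigl([i+k]X_i+[i-2k]Y_i\bigr),\\
v_k&=\frac15\sum_i\bigl([2i+k]X_i+[2i-2k]Y_i\bigr).
\end{aligned}
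\end{equation}
We will use the sums $C(j)=\sum_i[i][i+j]$ and $H(j)=\sum_i[i][2i+j]$, whose
values are
\[
\begin{array}{c|rrr}
j&0&\pm1&\pm2\\\hline
C(j)&10&0&-5\\
H(j)&0&-5&5
\end{array}
\]
With $\delta_j=1$ if $5\mid j$ and $\delta_j=0$ otherwise, we have
\begin{equation}\label{eq:CH}
C(j)+C(2j)=25\delta_j-5,\qquad H(j)+H(2j)=0.
\end{equation}

\begin{lemma}\label{lem:orth}
The map $\Psi$ is an isometry of $V\oplus V$. Its inverse is
\begin{equation}\label{eq:Psiinv}
\begin{aligned}
X_i&=\frac15\sum_k\bigl([i+k]u_k+[2i+k]v_k\bigr),\\
Y_i&=\frac15\sum_k\bigl([i-2k]u_k+[2i-2k]v_k\bigr).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The rows and columns of the $10\times10$ matrix in \eqref{eq:Psi} lie in
$V\oplus V$. By \eqref{eq:CH}, the rows for $u_k$ and $u_l$ have inner product
\[
\tfrac1{25}\bigl(C(k-l)+C(2k-2l)\bigr)=\delta_{k-l}-\tfrac15,
\]
and so do the rows for $v_k$ and $v_l$. The rows for $u_k$ and $v_l$ have inner
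product $\frac1{25}(H(l-2k)+H(2l-4k))=0$. So the matrix times its transpose is
the orthogonal projection onto $V\oplus V$. Hence $\Psi$ is an isometry and its
inverse is given by the transpose.
\end{proof}

For $u\in V$ put $\ell(u)=\frac15\sum_k[k]u_k$. Suppose that $u\in A$ and that
all its coordinates are congruent to $g$ mod $5$, say $u_k=g+5a_k$. Then
\begin{equation}\label{eq:ak}
\sum_ka_k=-g,\qquad \ell(u)=\sum_k[k]a_k\in\Z.
\end{equation}
It follows that the cyclic shift $(\sigma u)_k=u_{k-1}$ satisfies
\begin{equation}\label{eq:shift}
\ell(\sigma u)\equiv\ell(u)-g\pmod5.
\end{equation}
To a pair of $5$-cores with vectors $\vec n$, $\vec m$ we attach
$(u,v)=\Psi(5\vec n+\rho,\,5\vec m+\rho)$.

\begin{lemma}\label{lem:bij}
Let $N$ be any integer. This rule is a bijection from the pairs of $5$-cores
whose total size is congruent to $N$ mod $5$ onto the pairs $(u,v)\in A\times A$
such that
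\begin{gather}
u_k\equiv N-1,\quad v_k\equiv2N\pmod5\quad\mbox{for all $k$},\label{eq:cond1}\\
\ell(u)+\ell(v)\equiv0\pmod5.\label{eq:cond2}
\end{gather}
The total size of the two cores is $\frac1{10}(\norm u^2+\norm v^2)-2$, and
their $5$-core-birank is congruent to $\ell(u)$ mod $5$.
\end{lemma}

\begin{proof}
First let $(u,v)\in A\times A$ satisfy \eqref{eq:cond1}, and let
$(X,Y)=\Psi^{-1}(u,v)$. Write $u_k=N-1+5a_k$ and $v_k=2N+5b_k$. By
\eqref{eq:Psiinv},
\[
X_i=\sum_k\bigl([i+k]a_k+[2i+k]b_k\bigr),\qquad
Y_i=\sum_k\bigl([i-2k]a_k+[2i-2k]b_k\bigr).
\]
These are integers. By \eqref{eq:ak} we have $\sum_k(a_k+2b_k)=1-5N$, and so
\[
X_i\equiv i+\ell(u)+\ell(v),\qquad Y_i\equiv i-2\bigl(\ell(u)+\ell(v)\bigr)\pmod5.
\]
Thus, given \eqref{eq:cond1}, the pair $(u,v)$ comes from a pair of cores if and
only if \eqref{eq:cond2} holds.

Next take a pair of cores of total size $N'$. By \eqref{eq:Psi} and
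\eqref{eq:CH},
\begin{align*}
u_k&=\sum_i\bigl([i+k]n_i+[i-2k]m_i\bigr)+5\delta_k-1,\\
v_k&=\sum_i\bigl([2i+k]n_i+[2i-2k]m_i\bigr).
\end{align*}
Since $\sum n_i=\sum m_i=0$, equation \eqref{eq:sizemod} gives
$u_k\equiv N'-1$ and $v_k\equiv2N'$. So \eqref{eq:cond1} holds exactly when
$N'\equiv N$. This proves that the rule is a bijection as stated.

The formula for the size follows from \eqref{eq:size} and Lemma \ref{lem:orth}.
Finally, the expression for $u_k$ gives
\[
\ell(u)=\frac15\sum_i\bigl(C(i)n_i-H(i)m_i\bigr).
\]
From the table, $C(i)/5\equiv2+3i^2$ and $-H(i)/5\equiv6i^2\pmod5$. Hence
$\ell(u)\equiv c_5(\pi_1)+2c_5(\pi_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bij}]
The hypothesis on $N$ says precisely that $N-1$ and $2N$ are both units mod $5$.
Choose $\alpha$ and $\beta$ with $\alpha(N-1)\equiv-1$ and
$2\beta N\equiv1\pmod5$. Let $\Omega$ keep the two quotients and change the pair
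of cores by
\begin{equation}\label{eq:Omega}
(u,v)\longmapsto(\sigma^\alpha u,\ \sigma^\beta v).
\end{equation}
This preserves \eqref{eq:cond1} and $\norm u^2+\norm v^2$. By \eqref{eq:shift}
it raises $\ell(u)$ by $1$ and lowers $\ell(v)$ by $1$ mod $5$, so it preserves
\eqref{eq:cond2}. The theorem follows from Lemma \ref{lem:bij} and $\sigma^5=1$.
\end{proof}

\section{The $7$-Core-Multirank for $4$ Colors}\label{sec:seven}

Now let $t=7$. For $r=4$ the statistic \eqref{eq:m7} is
\begin{equation}\label{eq:m74}
c_7(\pi_1)+c_7(\pi_2)+3\abs{\pi_3}+4\abs{\pi_4}.
\end{equation}

\begin{theorem}\label{thm:seven}
If $n\equiv2$, $4$, $5$ or $6\pmod7$, then the $7$-core-multirank is
equidistributed mod $7$ on the $4$-colored partitions of $n$.
\end{theorem}

For $n=2$ the seven classes are as follows.
\[
\begin{array}{cll}
\mbox{Multirank mod $7$}&\multicolumn{2}{c}{\mbox{$4$-colored partitions of $2$}}\\[2pt]
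0&(1,1,-,-)&(-,-,1,1)\\
1&(-,-,-,2)&(-,-,-,1+1)\\
2&(1+1,-,-,-)&(-,1+1,-,-)\\
3&(1,-,1,-)&(-,1,1,-)\\
4&(1,-,-,1)&(-,1,-,1)\\
5&(2,-,-,-)&(-,2,-,-)\\
6&(-,-,2,-)&(-,-,1+1,-)
\end{array}
\]
The example shows why the sizes are needed. A combination of cranks alone
vanishes on all six entries having two nonempty components.

Let $\Phi(q)=\sum_\pi\zeta^{c_7(\pi)}q^{\abs\pi}$. The generating function of
\eqref{eq:m74} at $\zeta$ is
\[
G(q)=\sum_{n\ge0}G_nq^n=\frac{\Phi(q)^2}{E(\zeta^3q)E(\zeta^4q)}.
\]
We must show that $G_n=0$ for $n\equiv2,4,5,6\pmod7$. We check three
coefficients, and then show that these suffice.

\begin{lemma}\label{lem:coeffs}
We have $G_2=G_4=G_6=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:c7}, the values of $c_7$ mod $7$ on the partitions of $2,\dots,6$
are
\begin{gather*}
\{\pm2\},\quad\{0,\pm3\},\quad\{0,\pm1,\pm3\},\quad\{0,\pm1,\pm2,\pm3\},\\
\{0,\pm1,\pm1,\pm2,\pm2,\pm3\}.
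\end{gather*}
Put $y_j=\zeta^j+\zeta^{-j}$, so that $y_iy_j=y_{i+j}+y_{i-j}$ and
$1+y_1+y_2+y_3=0$. Then
\[
\Phi(q)=1+q+y_2q^2+(1+y_3)q^3-y_2q^4-(1+y_3)q^6+O(q^7).
\]
The two factors of $G$ have the following coefficients.
\[
\begin{array}{c|l|l}
n&\Phi(q)^2&1/\bigl(E(\zeta^3q)E(\zeta^4q)\bigr)\\\hline
0&1&1\\
1&2&y_3\\
2&1+2y_2&1+2y_1\\
3&-2y_1&3y_2+2y_3\\
4&6+2y_1+5y_3&4+3y_1+5y_2\\
5&2y_1+2y_2&7y_1+5y_2+6y_3\\
6&-1+3y_1+2y_2&9+10y_1+7y_2+11y_3
\end{array}
\]
Multiplying, we find that $G_2$, $G_4$ and $G_6$ are respectively $2$, $11$ and
$46$ times $1+y_1+y_2+y_3$.
\end{proof}

Let $\gamma=(-3,2,1,0,1,2,-3)\in A$, so that
$\gamma_i=\bigl(\frac i7\bigr)i\equiv i^4\pmod7$. We have
$\norm\rho^2=\norm\gamma^2=28$ and $\rho\cdot\gamma=0$. Hence all inner products
in $P=\Z\rho+\Z\gamma$ are multiples of $28$. For $u,v\in P$, a coset
$g\in A^*/A$, and $\tau$ in the upper half plane, put $q=e(\tau/7)$ and
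\[
\theta_g[u,v](\tau)=e\Bigl(-\frac{u\cdot v}{98}\Bigr)
\sum_{x\in g+u/7}e\Bigl(\frac{x\cdot v}7\Bigr)\,q^{7\norm x^2/2}.
\]
By the divisibility just noted, $\theta_0[u,v]$ depends only on $u$ and $v$
mod $7P$.

We need the transformation law for theta series with characteristics, applied to
the even lattice $A$ of rank $6$ and level $7$; see \cite[Theorem 4.1]{Bo}. For
$M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{SL}_2(\Z)$
there are constants $w_g(M)$, which are matrix entries of the Weil
representation of $A^*/A$, such that
\begin{equation}\label{eq:trans}
(c\tau+d)^{-3}\,\theta_0[u,v](M\tau)
=\sum_{g\in A^*/A}w_g(M)\,\theta_g[au+cv,\,bu+dv](\tau).
\end{equation}
If $7\mid c$, then $w_0(M)=\pm1$ and $w_g(M)=0$ for $g\ne0$; see \cite[\S4]{Sch}.

Let $(v_1,v_2,v_3,v_4)=(\gamma,\gamma,3\rho,4\rho)$ and
\[
F=\prod_{k=1}^4\theta_0[\rho,v_k].
\]
By \eqref{eq:trans}, $F$ is a holomorphic modular form of weight $12$ on
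$\Gamma(7)$. We write $F|M$ for the usual action in weight $12$. By Section
\ref{sec:cores}, $F$ is a nonzero constant multiple of
\begin{equation}\label{eq:FG}
q^8E(q^7)^{28}\,G(q).
\end{equation}
The group $\Gamma(7)$ has $24$ cusps, all of width $7$. They correspond to the
first columns $\pm(a,c)$ of $M$ mod $7$. There are $21$ with $7\nmid c$ and three
with $7\mid c$.

\begin{lemma}\label{lem:cusps}
If $7\nmid c$, then $F|M=O(q^6)$.
\end{lemma}

\begin{proof}
Let $u=\alpha\rho+\beta\gamma\in P$ and $x=y+u/7$ with $y\in A^*$. The exponent
\[
\tfrac72\norm x^2=\tfrac72\norm y^2+y\cdot u+\tfrac1{14}\norm u^2
\]
is an integer, since $A$ has level $7$. The coordinates of $7x$ are integers,
and they agree mod $7$ with those of $u$ up to a common additive constant. Now
$u_0=0$, while $u_i=(\alpha+\beta)i$ if $i$ is a quadratic residue and
$u_i=(\alpha-\beta)i$ if $i$ is a nonresidue. This gives two bounds, valid for
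all $g$ and $v$.
\begin{enumerate}
\item[(i)] If $u\notin7P$, then $x\ne0$. So $\theta_g[u,v]=O(q)$.
\item[(ii)] If $\alpha^2-\beta^2$ is a nonzero square mod $7$, then the
coordinates of $7x$ are distinct. So $\norm{7x}^2\ge28$ and
$\theta_g[u,v]=O(q^2)$.
\end{enumerate}

By \eqref{eq:trans}, the first characteristics of the four factors of $F|M$ are
\[
a\rho+c\gamma,\qquad a\rho+c\gamma,\qquad(a+3c)\rho,\qquad(a+4c)\rho.
\]
If $a\not\equiv\pm3c\pmod7$, the orders of the factors are at least $1,1,2,2$.
If $a\equiv\pm3c$, then $a^2-c^2\equiv c^2$. In this case (ii) applies to the
first two factors and to one of the last two.
\end{proof}

For $s=1,2,4$ choose $M_s\in\mathrm{SL}_2(\Z)$ congruent to
$\left(\begin{smallmatrix}s&0\\0&s^2\end{smallmatrix}\right)$ mod $7$. This is
possible because $s^3\equiv1$. These matrices give the other three cusps.

\begin{lemma}\label{lem:galois}
The expansion of $F|M_s$ is a constant multiple of the series obtained from
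\eqref{eq:FG} by applying the automorphism $\zeta\mapsto\zeta^s$ to its
coefficients.
\end{lemma}

\begin{proof}
By \eqref{eq:trans}, $F|M_s=\prod_k\theta_0[s\rho,s^2v_k]$. Let $R$ be the
permutation of coordinates $(Rx)_i=x_{si}$. As $s^4\equiv s\pmod7$, we have
$Rv-sv\in7A$ for every $v\in P$. So the vectors in $A+s\rho/7$ are the
$x=R(\vec n+\rho/7)$ with $\vec n\in A$. Moreover
\[
R\vec n\cdot s^2v_k\equiv s\,R\vec n\cdot Rv_k=s\,\vec n\cdot v_k\pmod7.
\]
Therefore $\theta_0[s\rho,s^2v_k]$ is a constant multiple of
$\sum_{\vec n\in A}\zeta^{s\,\vec n\cdot v_k}q^{7\norm{\vec n+\rho/7}^2/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:seven}]
Let $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The part of
$F$ with exponents congruent to $j$ mod $7$ is
\[
F_j=\frac17\sum_{k=0}^6\zeta^{-jk}\,F|T^k.
\]
By \eqref{eq:FG} we must show that $F_j=0$ for $j=3,5,6,0$. Since $\Gamma(7)$ is
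normal, $F_j$ is a modular form of weight $12$ on $\Gamma(7)$. The image of
$\Gamma(7)$ in $\mathrm{PSL}_2(\Z)$ has index $168$. So if $F_j\ne0$, the valence
formula shows that its orders at the cusps, measured in $q$, add up to at most
$168$.

The matrices $T^kM$ and $M$ have the same bottom row. By Lemma \ref{lem:cusps},
the cusps with $7\nmid c$ therefore contribute at least $21\cdot6=126$.

Since $T^{ks^2}M_s\equiv M_sT^k\pmod7$, the series $F_j|M_s$ is the part of
$F|M_s$ with exponents congruent to $js^2$. By Lemmas \ref{lem:coeffs} and
\ref{lem:galois}, $F|M_s$ is $O(q^8)$ and has no terms in $q^{10}$, $q^{12}$ or
$q^{14}$. If $j\in\{3,5,6\}$, then $js^2$ runs through $3,5,6$ as $s$ runs
through $1,2,4$. The three remaining cusps then contribute at least
$17+19+13=49$. If $j=0$, they contribute at least $3\cdot21=63$. In each case the
total exceeds $168$, so $F_j=0$.
\end{proof}

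\section{Multiranks for Any Number of Colors}\label{sec:all}

We begin with a result for all primes. By \eqref{eq:sizemod}, the statistics in
it depend mod $t$ only on the $t$-cores of the components.

\begin{theorem}\label{thm:sizes}
Let $t>3$ be prime.
\begin{enumerate}
\item[(i)] The statistic $\sum_kk\abs{\pi_k}$ is equidistributed mod $t$ on the
$r$-colored partitions of $n$ if $t\mid r$ and $t\nmid n$. The same holds if
$r\equiv-1\pmod t$ and $24n+1$ is a quadratic nonresidue mod $t$.
\item[(ii)] Let $r=st-3$ with $s\ge3$, and let the list $b_1,\dots,b_r$ contain
each nonzero residue mod $t$ exactly $s$ times. Then $\sum_kb_k\abs{\pi_k}$ is
equidistributed mod $t$ on the $r$-colored partitions of $n$ if $8n+1$ is a
quadratic nonresidue mod $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
The product $Z(q)=\prod_{k=0}^{t-1}E(\zeta^kq)$ is unchanged by
$q\mapsto\zeta q$, so it is a series in $q^t$. Suppose that $r=st-j$ and that the
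weights $b_k$ contain each nonzero residue $s$ times. Then the generating
function of $\sum b_k\abs{\pi_k}$ at $\zeta$ is
\[
\prod_{k=1}^r\frac1{E(\zeta^{b_k}q)}=\frac{E(q)^j}{Z(q)^s}.
\]
Take $j=0,1,3$. By the identities of Euler and Jacobi, $q^n$ occurs in $E(q)$ only
if $24n+1$ is a square, and in $E(q)^3$ only if $8n+1$ is a square.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $t=5$ or $7$, let $r\ge1$, and let $0\le a<t$. The following are equivalent.
\begin{enumerate}
\item[(i)] $p_{-r}(a)\equiv0\pmod t$.
\item[(ii)] $p_{-r}(tn+a)\equiv0\pmod t$ for all $n\ge0$.
\item[(iii)] For all $n\ge0$, the $t$-core-multirank is equidistributed mod $t$
on the $r$-colored partitions of $tn+a$.
\end{enumerate}
When $t=5$ and these conditions hold, there is an explicit permutation of order
$5$ of the $r$-colored partitions of $5n+a$ which raises the $5$-core-multirank
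by $1$ mod $5$.
\end{theorem}

\begin{proof}
Clearly (iii) implies (ii), and (ii) implies (i). Assume (i). Since
$E(q)^t\equiv E(q^t)\pmod t$, the residue of $p_{-r}(a)$ depends only on $a$ and
on $r$ mod $t$. The values for $1\le r\le6$ are
\[
\begin{array}{c|rrrrrrr}
r\backslash a&0&1&2&3&4&5&6\\\hline
1&1&1&2&3&5&7&11\\
2&1&2&5&10&20&36&65\\
3&1&3&9&22&51&108&221\\
4&1&4&14&40&105&252&574\\
5&1&5&20&65&190&506&1265\\
6&1&6&27&98&315&918&2492
\end{array}
\]
So either $t\mid r$ and $a\ne0$, or we are in one of the following cases.
\[
\begin{array}{c|ccc|ccc}
t&5&5&5&7&7&7\\
r\bmod t&1&2&4&1&4&6\\
a&4&2,3,4&3,4&5&2,4,5,6&3,4,6
\end{array}
\]

Let $t=7$. The cases $r\equiv0$ and $r\equiv6$ are contained in Theorem
\ref{thm:sizes} (i). If $r=7s+1$ or $r=7s+4$, the generating function of
\eqref{eq:m7} at $\zeta$ is $\Phi(q)/Z(q)^s$ or $G(q)/Z(q)^s$ respectively. As
$Z(q)$ is a series in $q^7$, (iii) follows from Theorems \ref{thm:GKS} and
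\ref{thm:seven}.

Let $t=5$ and $r=5s+d$ with $0\le d\le4$. We construct the permutation, which
implies (iii). Divide the last $5s$ components into $s$ consecutive blocks of
five. If a block has total size $m$, then shifting its components cyclically one
place to the right raises \eqref{eq:m5} by $m$ mod $5$. If some block has
$5\nmid m$, take the first such block and shift it by $m^{-1}$ mod $5$ places.

Otherwise the first $d$ components have total size congruent to $a$ mod $5$.
This cannot happen if $d=0$. If $d=1$, apply the permutation of Theorem
\ref{thm:GKS} to $\pi_1$. If $d=2$, apply $\Omega$ to $(\pi_1,\pi_2)$. If $d=4$,
then mod $5$ we have
\[
\sum_{k=1}^4k\,c_5(\pi_k)\equiv
\mbox{$5$-core-birank}(\pi_1,\pi_2)-\mbox{$5$-core-birank}(\pi_4,\pi_3).
\]
Since $a=3$ or $4$, the sizes of these two pairs cannot both lie in $\{0,1\}$
mod $5$. Apply $\Omega$ to $(\pi_1,\pi_2)$ if its size is $2$, $3$ or $4$ mod $5$.
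Otherwise apply $\Omega^{-1}$ to $(\pi_4,\pi_3)$.

Each operation preserves the sizes that were used to select it, has order $5$,
and raises the multirank by $1$. So together they define the required
permutation.
\end{proof}

\section{Two Obstructions}\label{sec:obs}

Theorems \ref{thm:bij} and \ref{thm:seven} explain the cases $t=5$ and $7$ of the
congruence
\begin{equation}\label{eq:jac}
p_{3-t}(n)\equiv0\pmod t,
\end{equation}
which holds whenever $8n+1$ is zero or a quadratic nonresidue mod $t$
\cite[\S7]{Ga09}. The next theorem shows that this pattern does not continue to
the $11$-core-crank. It also shows that Theorem \ref{thm:seven} has no analog for
Dyson's rank, the largest part minus the number of parts. The values of $n$ in it
are all covered by \eqref{eq:jac}.

\begin{theorem}\label{thm:no}
Let $a_k$ and $b_k$ be any integers.
\begin{enumerate}
\item[(i)] The statistic
$\sum_{k=1}^4\bigl(a_k\operatorname{rank}(\pi_k)+b_k\abs{\pi_k}\bigr)$ fails to be
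equidistributed mod $7$ on the $4$-colored partitions of $n$ for some
$n\in\{2,4\}$.
\item[(ii)] The statistic
$\sum_{k=1}^8\bigl(a_kc_{11}(\pi_k)+b_k\abs{\pi_k}\bigr)$ fails to be
equidistributed mod $11$ on the $8$-colored partitions of $n$ for some
$n\in\{2,4,7\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $t=2h+1$ be $7$ or $11$, and let $r=t-3$. Let $s(\pi)$ be the rank if $t=7$,
and $2c_{11}(\pi)$ if $t=11$. Suppose that
$M=\sum_k(a_ks(\pi_k)+b_k\abs{\pi_k})$ is equidistributed for all the listed $n$.
Put $S_{i,j}=\sum_ka_k^ib_k^j$. After subtracting a multiple of $\abs{\vec\pi}$
from $M$ we may assume that $S_{0,1}\equiv0\pmod t$.

Define series $\kappa_i(q)$ by
\[
\log\sum_\pi\exp(zs(\pi))\,q^{\abs\pi}=\sum_{i\ge0}\kappa_i\frac{z^i}{i!}.
\]
Conjugation shows that $\kappa_i=0$ for odd $i$. Also $\kappa_0=-\log E(q)$, and
\[
\kappa_2=E(q)\sum_\pi s(\pi)^2q^{\abs\pi},\qquad
\kappa_4=E(q)\sum_\pi s(\pi)^4q^{\abs\pi}-3\kappa_2^2.
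\]
With $D=q\,d/dq$ we have
\[
\sum_{\vec\pi}\exp(zM(\vec\pi))\,q^{\abs{\vec\pi}}
=E(q)^{-r}\exp\Bigl(\sum_{m\ge1}L_m\frac{z^m}{m!}\Bigr),
\]
where
\[
L_m=\sum_{i\ \mathrm{even}}\binom miS_{i,m-i}\,D^{m-i}\kappa_i\in\Z[[q]].
\]

We claim that $S_{i,m-i}\equiv0\pmod t$ for $1\le m\le h$ and even $i\le m$. This
holds for $m=1$. Suppose that it holds for all values less than $m$. Then
$L_1,\dots,L_{m-1}$ vanish mod $t$, and so
\[
\sum_{\vec\pi}M(\vec\pi)^mq^{\abs{\vec\pi}}\equiv E(q)^{-r}L_m\pmod t.
\]
The $m$th powers of the residues mod $t$ add up to zero. So for each listed $n$
the coefficient of $q^n$ on the left vanishes mod $t$. Below $q^t$ we have
$E(q)^{-r}\equiv E(q)^3=1-3q+5q^3-7q^6+O(q^{10})$. For a series $f$, let $W(f)$
be the vector of coefficients mod $t$ of $E(q)^3f$ at the listed $n$. We have
shown that $W(L_m)=0$. It remains to check that for each $m$ the vectors
$W(D^{m-i}\kappa_i)$, with $i$ even, are linearly independent.

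The coefficient of $q^n$ in $D^m\kappa_0$ is $n^{m-1}\sum_{d\mid n}d$. For $t=7$
we have $\kappa_2=2q^2+6q^3+10q^4+\cdots$. For $t=11$, \eqref{eq:c11} shows that
the values of $s$ mod $11$ on the partitions of $2,3,4,5$ are
\[
\{\pm1\},\quad\{0,\pm2\},\quad\{0,\pm2,\pm3\},\quad\{0,\pm1,\pm3,\pm5\}.
\]
The partitions of $6$ give each residue once. Those of $7$ give each residue once
together with $\pm4,\pm5$. Hence, mod $11$,
\begin{align*}
\kappa_2&\equiv2q^2+6q^3+5q^4+3q^5+3q^6+3q^7+\cdots,\\
\kappa_4&\equiv2q^2+8q^3+5q^4+5q^5+6q^6+2q^7+\cdots.
\end{align*}
This gives the following vectors.
\[
\begin{array}{cc|ccc}
t&m&W(D^m\kappa_0)&W(D^{m-2}\kappa_2)&W(D^{m-4}\kappa_4)\\\hline
7&2&(3,4)&(2,6)&\\
7&3&(2,2)&(4,0)&\\
11&2&(3,8,6)&(2,9,8)&\\
11&3&(9,9,1)&(4,10,1)&\\
11&4&(10,8,6)&(8,6,3)&(2,3,9)\\
11&5&(1,0,7)&(5,10,3)&(4,3,6)
\end{array}
\]
In each of the first four rows the two vectors are not proportional mod $t$. In
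the last two rows the determinants are $-6$ and $-124$, which are prime to $11$.
The claim follows.

In particular $\sum_kb_k^m\equiv0$ for $1\le m\le h$. By Newton's identities,
\[
f(x):=x^3\prod_{k=1}^r(x-b_k)=x^t+g(x)\quad\mbox{in $\mathbb F_t[x]$},
\]
where $\deg g\le h$ and $x^3\mid g$. We now use an argument of R\'edei \cite{Re}.
Suppose that $g\ne0$. Every root of $f$ lies in $\mathbb F_t$ and so is a root of
$x+g(x)$. Thus $f$ has at most $h$ distinct roots. Also $f'=g'$ is nonzero of
degree at most $h-1$. Counting multiplicities gives $t\le2h-1$, which is false.
So $g=0$ and every $b_k\equiv0$.

It follows that $M\equiv0$ on the $\binom r2$ colored partitions of $2$ with two
nonempty components. These are $6$ out of $14$ when $t=7$, and $28$ out of $44$
when $t=11$. This contradicts equidistribution for $n=2$.
\end{proof}

The permutations in Theorems \ref{thm:GKS} and \ref{thm:bij} act on the vectors
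$\vec n$ by affine maps. Our second obstruction rules out such maps for larger
primes, even if the map is allowed to depend on the sizes of the individual
components mod $t$.

\begin{theorem}\label{thm:rigid}
Let $t\ge7$ be prime, let $2\le r<t$, and let $a$ be an integer. Let $\mathcal C$
be the set of $r$-tuples of $t$-cores whose total size is congruent to $a$ mod
$t$. Divide $\mathcal C$ into pieces according to the residues of
$\abs{\pi_1},\dots,\abs{\pi_r}$ mod $t$. Suppose that a permutation of
$\mathcal C$ preserves the total size, and is given on each piece by an affine map
of $(\vec n(\pi_1),\dots,\vec n(\pi_r))$. Then it has a cycle whose length is
prime to $t$.
\end{theorem}

\begin{proof}
Represent a core by $x=\vec n+\rho/t$, and let
$K=\{\vec n\in A:t\mid\rho\cdot\vec n\}$. Each piece is a coset of $K^r$ in $V^r$.
By \eqref{eq:size}, the affine map on a piece preserves the squared norm on this
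coset. This is a polynomial identity, so it holds on all of $V^r$. Hence the map
is a linear isometry $L$. Since $L(K^r)\subset A^r$, duality gives
\[
L^{-1}\bigl((A^*)^r\bigr)\subset(K^*)^r,\qquad\mbox{where}\quad
K^*=\bigcup_{j=0}^{t-1}(A^*+j\rho/t).
\]

The shortest nonzero vectors of $A^*$ are the $\pm\varepsilon_i$, where
$\varepsilon_i$ is the projection to $V$ of the $i$th unit vector. They span $V$
and have squared norm $(t-1)/t$, and $\varepsilon_i\cdot\varepsilon_j=-1/t$ for
$i\ne j$. If $y\in K^*\setminus A^*$, then $ty$ has distinct integer coordinates,
so
\begin{equation}\label{eq:short}
\norm y^2\ge\frac{\norm\rho^2}{t^2}=\frac{t+1}{12}\cdot\frac{t-1}t.
\end{equation}
As $t\ge7$, a vector in $(K^*)^r$ of squared norm $(t-1)/t$ can therefore have
only one nonzero component. No two of the $\varepsilon_i$ are orthogonal, so
$L^{-1}$ sends all the $\varepsilon_i$ of one copy of $V$ into a single copy of
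$V$. Thus $L$ permutes the $r$ copies of $V$. In particular, our permutation
preserves the multiset $\{\abs{\pi_1},\dots,\abs{\pi_r}\}$.

It is enough to find an invariant finite set whose cardinality is prime to $t$.
Suppose that $t=7$ or $11$. Choose $0\le m_1,m_2\le(t-1)/2$ with
$m_1+m_2\equiv a$, and take the tuples whose sizes are a rearrangement of
$(m_1,m_2,0,\dots,0)$. Every partition of size less than $t$ is a $t$-core. So the
number of these tuples is $p_{-1}(m_1)p_{-1}(m_2)$ times a divisor of $r!$, which
is prime to $t$.

Suppose that $t\ge13$. By \eqref{eq:short}, the only vectors in $K^*$ of squared
norm $(t-1)/t$ are the $\pm\varepsilon_i$. So on each copy of $V$ the map $L$ is
a permutation of coordinates or the negative of one. It sends a core to a core,
and every core satisfies $tx_i\equiv i\pmod t$. It must therefore be the identity
or conjugation. Let $B$ be the group of order $2^rr!$ generated by permutations
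and conjugations of the components. Every orbit of $B$ on $\mathcal C$ is then
invariant, and its cardinality is prime to $t$.
\end{proof}

\section{Concluding Remarks}\label{sec:end}

Theorem \ref{thm:main} settles the extension of the $5$-core-birank to all numbers
of colors for the primes $5$ and $7$. For larger primes our results are
incomplete. Theorem \ref{thm:no} concerns only combinations of sizes with the
rank or with $c_{11}$. We do not know whether some other linear function of the
vectors $\vec n(\pi_k)$ explains \eqref{eq:jac} for any prime $t\ge11$.

Our proof of Theorem \ref{thm:seven} is not bijective. By Theorem
\ref{thm:rigid}, a bijective proof cannot be of the affine kind used in Section
\ref{sec:bij}. The involution methods of \cite{LLZ} may be a place to start.

Finally, the series $Z(q)$ of Section \ref{sec:all} also carries Garvan's theorem
on the Dyson-birank over to every $r\equiv2\pmod5$, on adding
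$\sum_{k>2}k\abs{\pi_k}$ to the statistic. As for two colors, this covers
$n\equiv2$ and $4\pmod5$.

\end{document}
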